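# Blocking optimal arborescences has no compact linear formulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a digraph with a root and arc costs, consider the arc sets that meet every minimum cost arborescence. Bernáth and Pap showed that such a set of minimum weight can be found with polynomially many minimum cut computations, and they left the polyhedral description of the problem open. We prove that no description of polynomial size exists, even if auxiliary variables are allowed. For some digraphs on $n$ nodes with costs in $\{0,1\}$, every extended formulation has $n^{\Omega(\log\log n/\log\log\log n)}$ inequalities. On the other hand, $n^{O(\log n)}$ inequalities always suffice. Thus this polynomially solvable problem has extension complexity that is superpolynomial but only quasi-polynomial.

## 1 Introduction

Let $D=(V,A)$ be a digraph without loops or parallel arcs. An **arborescence** is a spanning tree of $D$ oriented away from one node, its root. It is an **$r$-arborescence** if the root is $r$. Given costs $c:A\to\mathbb R$, call $H\subseteq A$ **blocking** if it meets every $r$-arborescence of minimum cost. Bernáth and Pap [3] gave a polynomial algorithm for the following problem.

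**Problem 1.** Given $D,r,c$ and weights $w:A\to\mathbb R_+$, find a blocking set $H$ with $w(H)$ minimum.

This is linear optimization over the polyhedron
$$P(D,r,c)=\operatorname{conv}\{\chi_H: H\text{ is blocking}\}+\mathbb R_+^A .$$
The algorithm of [3] chooses an *anchor node* in each member of a laminar family, and then computes minimum cuts. The anchors depend on $w$, so the direct translation into linear programming is a union of exponentially many polyhedra [3, Section 5.6]. The following question was left open there.

**Problem 2.** Does $P(D,r,c)$ have a tractable linear description?

The standard measure for this is the **extension complexity** $\operatorname{xc}(P)$, the least number of inequalities in a linear system whose solution set projects onto $P$. We show that it is not polynomially bounded.

**Theorem 1.** *For every large $n$ there is a digraph $D$ on at most $n$ nodes, with a root $r$ and costs $c:A\to\{0,1\}$, such that*
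$$\operatorname{xc}(P(D,r,c))\ge n^{\Omega(\log\log n/\log\log\log n)}.$$

The exponent cannot be raised beyond a logarithm.

**Theorem 2.** *For every digraph $D$ on $n$ nodes and all $r,c$, we have $\operatorname{xc}(P(D,r,c))\le n^{O(\log n)}$.*

The idea of Theorem 1 is as follows. We construct weights for which a blocking set must select one of $q$ directions, and then cut a $q$-dimensional grid in that direction. The $q$ cut problems share their capacities. We show that a linear proof of optimality has to discover the selected direction, and that it cannot do so by inspecting few nodes. Hiding the construction among many idle copies turns this into a bound for all extended formulations.

Section 2 reviews related work, and Section 3 restates the question in terms of slacks. Theorem 1 is proved in Section 4 and Theorem 2 in Section 5. Section 6 contains further remarks.

## 2 Related work

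The algorithm of [3] has been followed by algorithms for blocking unions of $k$ arborescences [4] and, for fixed $k$, optimal such unions [5]. Two special cases of Problem 2 are easy. For uniform costs, the minimal blocking sets are rooted cuts. Without a prescribed root they are double cuts, and the polyhedron is the convex hull of $O(n^2)$ polyhedra of minimum cut type [3]. In both cases the method of Balas [1] gives a compact formulation.

Yannakakis [17] characterized extension complexity by nonnegative factorizations. Fiorini et al. [9] proved superpolynomial bounds for polytopes of NP-hard problems. Among polynomially solvable problems, Rothvoss proved exponential bounds for some matroid polytopes by counting [15], and for the matching polytope [16]. See also [13] for a related bound based on parity. Our polyhedron involves no parity constraints, and optimizing over it needs only minimum cuts. We know of no earlier natural problem whose extension complexity was shown to be both superpolynomial and quasi-polynomial.

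Our lower bound uses the method of Chan, Lee, Raghavendra and Steurer [6], which turns a small formulation into a combination of functions of few variables. See [12] for another use of such combinations. That method requires idle variables to cost nothing. This fails here, and Lemma 4 supplies the additional argument. The random partition in Claim 4 is that of [8]. The binary search in Section 5 follows the connectivity protocol of Karchmer and Wigderson [14].

## 3 The polyhedron and its slacks

We write $[k]=\{1,\dots,k\}$, and $\mathbf 1(\cdot)$ for an indicator. Let $\mathcal L\subseteq 2^V$ be a laminar family that contains $V$ and all singletons. An arborescence is **$\mathcal L$-tight** if it induces an arborescence on every member of $\mathcal L$. Let $P(D,\mathcal L)$ be defined like $P(D,r,c)$, using the arc sets that meet every $\mathcal L$-tight arborescence.

By Fulkerson's theorem [10], for all $D,r,c$ there are a subdigraph $D'=(V,A')$ and a family $\mathcal L$ such that the optimal $r$-arborescences are the $\mathcal L$-tight arborescences of $D'$. Hence $P(D,r,c)=P(D',\mathcal L)\times\mathbb R_+^{A-A'}$, and it is enough to study $P(D,\mathcal L)$.

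For an arc $uv$, let $F(uv)$ be the largest member of $\mathcal L$ that contains $u$ but not $v$. For $Z\subseteq F\in\mathcal L$, an arc $uv$ of $D[F]$ **counts** for $Z$ if $v\in Z$ and $F(uv)\cap Z=\emptyset$. Let $f_F(Z)$ be the total weight of these arcs. Note that
$$f_G(Z\cap G)\le f_F(Z)\qquad\text{for } G\in\mathcal L,\ G\subseteq F. \tag{1}$$
A triple $(F,Z_1,Z_2)$, with $F\in\mathcal L$ and disjoint nonempty $Z_1,Z_2\subseteq F$, defines an **$\mathcal L$-double cut**. This is the set of arcs of $D[F]$ that count for $Z_1$ or for $Z_2$. Its weight is $f_F(Z_1)+f_F(Z_2)$.

**Theorem 3** (Bernáth and Pap [3, Theorems 2 and 4]).

*(a) An arc set meets every $\mathcal L$-tight arborescence if and only if it contains an $\mathcal L$-double cut.*

*(b) Let $\varrho$ be the in-degree function of a digraph with nonnegative rational weights. Suppose that $\varrho(X)+\varrho(Y)\ge1$ for all disjoint nonempty $X,Y$. Then there is a node $a$ such that $\varrho(X)\ge 1/2$ for all nonempty $X\not\ni a$.*

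Part (b) rests on a theorem of Bárász, Becker and Frank [2]. Let $Q$ be the set of $w\ge0$ under which every $\mathcal L$-double cut has weight at least $1$. By (a) and blocking duality, $P(D,\mathcal L)=\{x\ge0: wx\ge1\text{ for all vertices }w\text{ of }Q\}$.

**Lemma 1** (Yannakakis [17]). *Let $R$ be the least number for which there are nonnegative functions $\alpha_i,\beta_i$ with*
$$w(H)-1=\sum_{i=1}^R\alpha_i(w)\beta_i(H) \tag{2}$$
*for all rational $w\in Q$ and all $\mathcal L$-double cuts $H$. Then $R-1\le\operatorname{xc}(P(D,\mathcal L))\le R+2|A|$.*

*Proof.* Take an extended formulation. By Farkas' lemma, $wx-1$ is a nonnegative combination of its slacks and the constant $1$. Evaluating at a fixed lift of $\chi_H$ gives (2).

Conversely, assume (2). Then $x\in P(D,\mathcal L)$ if and only if there are $0\le x'\le x$ and $\beta\in\mathbb R_+^R$ with $wx'-1=\sum_i\alpha_i(w)\beta_i$ for all vertices $w$ of $Q$. ∎

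## 4 The lower bound

Throughout this section $d$ is a sufficiently large integer. Put
$$\Gamma=d^{3d},\quad m=16d\Gamma,\quad q=\Gamma^8,\quad \ell=4^q,\quad M=2\ell^q,$$
$$\eta=2^{-q}/q,\quad \omega=\eta/\ell^{q-1},\quad K=3q^22^q .$$

### 4.1 A selector and a grid

We first define a small weighted digraph. It has the following nodes:

- two nodes $r$ and $s$;
- for each $k\in[q]$, a triple $B_k$ with **centre** $b_k^0$ and **leaves** $b_k^1,b_k^2$;
- for each **cell** $u\in[\ell]^q$, two **grid nodes** $u^-,u^+$.

Let $W$ be the set of the $M$ grid nodes. The family $\mathcal L$ consists of the triples, the singletons and $V$.

The **selector arcs** are as follows. The arc $b_k^0b_k^1$ has weight $2^{k-1-q}$, and $b_k^0b_k^2$ has weight $1-2^{k-1-q}$. The arcs $b_1^0s$, $rb_q^1$ and $b_{k+1}^0b_k^1$ for $k<q$ have weight $1$.

The **grid arcs** are as follows, for every cell $u$ and every $p\in[q]$. Here $e_p$ is the $p$th unit vector, and we call $u-e_p$ a *lower neighbour* of $u$.

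| arc | weight |
|---|---|
| $u^-\to u^+$ | $\omega$ |
| $(u-e_p)^+\to u^-$, if $u_p>1$ | $\omega$ |
| $u^+\to b_p^2$, if $u_p=\ell$ | $\omega$ |
| $r\to u^-$ | $\omega\cdot\#\{k:u_k=1\}$ |
| $u^-\to b_p^2$ | $\omega\cdot\#\{k\ne p:u_k=1\}$ |

Fix $p$. Each of the $\ell^{q-1}$ lines of the grid in direction $p$ gives a path from $r$ to $b_p^2$. Each pair $(u,k)$ with $k\ne p$ and $u_k=1$ gives a further path $r,u^-,b_p^2$. We call these $q\ell^{q-1}$ paths the **$p$-paths**. They can carry $\omega$ each without exceeding the weights.

**Claim 1.** *If $Z$ contains $s$ and avoids $r$ and all centres, then $f_V(Z)\ge1$.*

*Proof.* Assume that none of the arcs $b_1^0s$, $rb_q^1$, $b_{k+1}^0b_k^1$ counts, as otherwise we are done. Then there is a first index $p$ with $b_p^1\notin Z$, and $Z$ meets $B_p$. So $b_p^2\in Z$. The selector arcs contribute at least
$$\sum_{k<p}2^{k-1-q}+1-2^{p-1-q}=1-q\eta .$$
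Every $p$-path enters $Z$, so the grid arcs contribute at least $q\ell^{q-1}\omega=q\eta$. ∎

For $y\in\{0,1,2\}^q$ and $x\in\{0,1\}^W$, let $Z(y,x)$ consist of $s$, the leaves $b_k^{y_k}$ with $y_k\ne0$, and the grid nodes on which $x$ is $1$. Define the normalized slack
$$\Phi(y,x)=\big(f_V(Z(y,x))-1\big)/\eta .$$

A cell $u$ has **state** $0$, $1$ or $*$ if $(x(u^-),x(u^+))$ is $(0,0)$, $(1,1)$ or $(0,1)$, respectively. Call $x$ **regular** if every cell has one of these three states, and no cell in state $1$ has a lower neighbour in state $0$. Let $\operatorname{star}(x)$ be the fraction of cells in state $*$.

Let $y^p=(1,\dots,1,2,0,\dots,0)$, with the $2$ in position $p$. We use two families of regular vectors in which the state of $u$ depends only on $u_p$.

- For $0\le t\le\ell+1$, the vector $x^p_t$ has state $0$ if $u_p<t$, state $*$ if $u_p=t$, and state $1$ if $u_p>t$.
- For $\theta\ge2$ and $\theta<t\le\ell-\theta$, the vector $x^p_{t,\theta}$ agrees with $x^p_{t-\theta}$ on the cells with $u_p<t$. It agrees with $x^p_{t+\theta}$ on the other cells.

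**Claim 2.** *For fixed $y$, the function $\Phi(y,\cdot)$ is a polynomial of degree at most $2$ with values in $[0,M]$. Moreover,*

*(a) $\Phi(y,x)\le K+\ell\operatorname{star}(x)$ for regular $x$;*

*(b) $\Phi(y^p,x^p_t)=0$ and $\Phi(y^p,x^p_{t,\theta})=1$.*

*Proof.* Whether an arc counts depends on at most two coordinates of $x$. The selector arcs contribute at most $2q+1$. The last three rows of the table have total weight at most $(q^2+q)\eta\le1$, and the first two rows have total weight at most $(q+1)\ell\eta$. So $0\le\Phi\le K+(q+1)\ell\le M$.

For regular $x$, the first row contributes $\eta\ell\operatorname{star}(x)$ and the second row contributes nothing. This gives (a).

In (b), the selector contributes $1-q\eta$, and the contribution of the grid is $\omega$ times the total number of entries of the $p$-paths into $Z$. For $x^p_t$, each $p$-path enters once. For $x^p_{t,\theta}$, the $\ell^{q-1}$ lines enter twice and the other $p$-paths enter once. ∎

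### 4.2 Few cells cannot certify the slack

A **term** $\tau$ prescribes the pair $(x(u^-),x(u^+))$ for at most $d$ cells $u$. We write $\tau(x)=1$ if $x$ satisfies $\tau$, and $\tau(x)=0$ otherwise. There are at most $(2M+1)^d$ terms.

For each single $p$, the $p$-paths express $\Phi(y^p,\cdot)$ as a nonnegative combination of terms. The next lemma says that such expressions cannot have a small common upper bound.

**Lemma 2.** *There are no numbers $0\le\lambda^p_\tau\le\mu_\tau$ such that*
$$\Big|\sum_\tau\lambda^p_\tau\,\tau(x)-\Phi(y^p,x)\Big|\le\frac1M\qquad\text{for all }p\text{ and }x, \tag{3}$$
$$\sum_\tau\mu_\tau\,\tau(x)\le4^{d+1}\big(K+\ell\operatorname{star}(x)\big)\qquad\text{for all regular }x. \tag{4}$$

Suppose that such numbers exist. We first draw two consequences from (4), by averaging it over random regular vectors. Call a term **feasible** if some regular vector satisfies it.

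**Claim 3.** *The feasible terms have total $\mu$-weight at most $\Gamma\ell$.*

*Proof.* Let $k=7d^2$. Choose a uniformly random map $j:[q]\to[k]$, and put $\psi(u)=\sum_p u_pe_{j(p)}\in\mathbb Z^k$. Label the points of $\mathbb Z^k$ independently: $0$ with probability $1/k$, $1$ with probability $1/2$, and $*$ otherwise. Then change to $*$ every label $1$ that has a lower neighbour labelled $0$. Give each cell $u$ the label of $\psi(u)$. The resulting vector is regular.

Fix a feasible term $\tau$ and two of its cells $u\ne v$. If $u-v$ has one nonzero coordinate, then so has $\psi(u-v)$, with the same value.

If $u-v$ has at least two nonzero coordinates, then so has $\psi(u-v)$, with probability at least $1-7/k$. To see this, fix $j$ except on two such coordinates $p,p'$, and consider the partial sum over the other coordinates. If its support has size at least $4$, we are done. Otherwise it suffices that $j(p)$ and $j(p')$ are distinct and outside this support.

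Hence, with probability at least $1/2$, the map $\psi$ is injective on the cells of $\tau$ and creates no new lower neighbours among them. In that case $\tau$ is satisfied if its cells receive the prescribed labels and at most $kd$ further points are not labelled $0$. Altogether, $\tau$ is satisfied with probability at least
$$\tfrac12k^{-d}(1-1/k)^{kd}\ge\tfrac12(4k)^{-d}.$$
Since $K\le\ell$, averaging (4) bounds the total weight by $2(4k)^d\cdot4^{d+1}\cdot2\ell\le\Gamma\ell$. ∎

Call a feasible term **mixed** if it prescribes both states $0$ and $1$, but not $*$. For a mixed term $\tau$, let $\rho(\tau)$ be the least $\ell_1$-distance between one of its $0$-cells and one of its $1$-cells. Let $\Lambda(\rho)$ be the total $\mu$-weight of the mixed terms with $\rho(\tau)\ge\rho$.

**Claim 4.** *For $\rho\ge1$ we have $\Lambda(\rho)\le\Gamma\big(K+32d^2\ell\sqrt{q\ln q}\,/\rho\big)$.*

*Proof.* Put $g=2\sqrt{\ln q}$ and $h=\rho/(8d^2\sqrt q)$. The asserted bound is $\Gamma(K+2g\ell/h)$. If $h<g$, it follows from Claim 3, so let $h\ge g$.

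Take a standard Gaussian vector $\nu\in\mathbb R^q$. If $\|\nu\|_\infty>g$, which has probability at most $2/q\le1/4$, let $x=0$. Otherwise, divide the real line into intervals of length $h$ with a uniformly random shift, and colour the intervals $0$ or $1$ uniformly and independently. Give each cell $u$ the colour of $\nu\cdot u$. Then change to $*$ every $1$ that has a lower neighbour of colour $0$.

The resulting vector $x$ is regular. A cell can become $*$ only if $\nu\cdot u$ is within distance $g$ of an endpoint of an interval. Thus $\mathbb E\operatorname{star}(x)\le2g/h$.

Let $\rho(\tau)\ge\rho$. A $0$-cell $u$ and a $1$-cell $v$ of $\tau$ satisfy $\|u-v\|_2\ge\rho/\sqrt q$, and therefore
$$\Pr\big(|\nu\cdot(u-v)|\le2h\big)\le2h\sqrt q/\rho=1/(4d^2).$$
So, with probability at least $1/2$, we have $\|\nu\|_\infty\le g$ and all these pairs project more than $2h$ apart. Now require colour $0$ on the interval of each $0$-cell. Require colour $1$ on the interval of each $1$-cell and on the two adjacent intervals. These at most $3d$ requirements are compatible, and they imply $\tau(x)=1$.

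Hence $\tau$ is satisfied with probability at least $8^{-d}/2$. Averaging (4) proves the claim, since $2\cdot8^d\cdot4^{d+1}\le\Gamma$. ∎

*Proof of Lemma 2.* Call a term **$p$-tight** if some $x^p_t$ satisfies it. By (3) and Claim 2(b), the $p$-tight terms have total $\lambda^p$-weight at most $(\ell+2)/M\le1/4$. Consequently, the terms that are satisfied by a given $x^p_{t,\theta}$ and are not $p$-tight have total $\lambda^p$-weight at least $1/2$.

Choose $p\in[q]$, $\theta\in\{4,4^2,\dots,4^m\}$ and an integer $t\in(\ell/4,3\ell/4]$ uniformly and independently. Let $\pi(\tau)$ be the probability that $x^p_{t,\theta}$ satisfies $\tau$ and $\tau$ is not $p$-tight. Then
$$\sum_\tau\mu_\tau\pi(\tau)\ge1/2. \tag{5}$$
A term with $\pi(\tau)>0$ is feasible. It either prescribes a $*$ or is mixed, since otherwise $x^p_0$ or $x^p_{\ell+1}$ would satisfy it. We bound the two contributions to (5).

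1. Let $\tau$ prescribe $*$ at the cell $u$. If the event defining $\pi(\tau)$ occurs, then $u_p=t\pm\theta$, which leaves two values of $t$ for given $p,\theta$. Since $x^p_{u_p}$ does not satisfy $\tau$, the term has a cell $v$ on which $x^p_{u_p}$ and $x^p_{t,\theta}$ differ. Such a cell satisfies $\theta\le|v_p-u_p|\le2\theta$. For given $p$, this leaves at most $d$ values of $\theta$. So $\pi(\tau)\le4d/(m\ell)$. By Claim 3, these terms contribute at most $4d\Gamma/m=1/4$.

2. Let $\tau$ be mixed, and let the cells $u,v$ attain $\rho(\tau)$. The vector $x^p_{t,\theta}$ changes between $0$ and $1$ at three places along direction $p$. One of these must lie between $u_p$ and $v_p$, which leaves at most $3|u_p-v_p|$ values of $t$. The average of this number over $p$ is $3\rho(\tau)/q$.

   Also, $x^p_{t+\theta}$ does not satisfy $\tau$, so some cell of $\tau$ has its $p$th coordinate in $[t-\theta,t-1]$. This leaves at most $d4^m$ values of $t$. With $S=qd4^m$ we obtain
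   $$\pi(\tau)\le\frac{6}{q\ell}\min\{\rho(\tau),S\}.$$
   By Claim 4, the mixed terms contribute at most
   $$\frac6{q\ell}\sum_{\rho=1}^S\Lambda(\rho)\le\frac{6\Gamma}{q}\Big(\frac{SK}{\ell}+32d^2\sqrt{q\ln q}\,(1+\ln S)\Big).$$
   For large $d$ we have $SK\le\ell$ and $1+\ln S\le2m$. So this is $O\big(d^3\Gamma^2\sqrt{(\ln q)/q}\big)$, which is less than $1/4$ because $q=\Gamma^8$.

Together the two bounds contradict (5). ∎

### 4.3 Hiding the small instance

Let $N\ge M^{20d}$. The nodes of the digraph $D_N$ are $r$, $s$, $N$ copies of every triple, and $N$ copies of every grid node. All arcs are present except those entering $r$. The family $\mathcal L$ again consists of the triples, the singletons and $V$.

An arc has cost $1$ if it enters a triple, and cost $0$ otherwise. The optimal $r$-arborescences are those that enter each triple exactly once, so $P(D_N,r,c)=P(D_N,\mathcal L)$.

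Let $\sigma\in[N]^q$ select one copy of each triple, and let $\sigma'\in[N]^W$ select one copy of each grid node. Let $\kappa\in\{1,2\}^{[q]\times[N]}$ specify a leaf in every triple. Define $w=w(\sigma,\sigma',\kappa)$ as follows.

- On $r$, $s$ and the selected copies, place the weights of Section 4.1.
- In each unselected triple, the arc from the centre to the leaf specified by $\kappa$ has weight $0$. The arc from the centre to the other leaf has weight $1$.
- In every triple, the arcs from the two leaves and from $r$ to the centre have weight $1$.
- Every arc leaving $s$ has weight $1$, and all remaining arcs have weight $0$.

Note that $w$ does not depend on the entries of $\kappa$ at the selected triples.

**Claim 5.** $w\in Q$.

*Proof.* Consider two disjoint nonempty subsets of a triple. If one contains the centre, then it misses a leaf, and an arc of weight $1$ counts. Otherwise they are the two leaves, and their total weight is $1$.

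For $F=V$, one of the two sets, say $Z$, avoids $r$. If $s\notin Z$, then an arc leaving $s$ counts. If $Z$ contains a centre, then an arc of weight $1$ from $r$ counts. In the remaining case Claim 1 applies. ∎

For $z\in\{0,1,2\}^{[q]\times[N]}$ and $\xi\in\{0,1\}^{W\times[N]}$, define the node set $Z(z,\xi)$ as in Section 4.1. Let $H(z,\xi)$ be the $\mathcal L$-double cut of $(V,Z(z,\xi),\{r\})$. Write $z_\sigma$ and $\xi_{\sigma'}$ for the selected coordinates.

Call $z$ **compatible** with $(\sigma,\kappa)$ if $z_{k,j}\in\{0,\kappa_{k,j}\}$ at every unselected triple. In that case no arc of positive weight outside the small instance counts, so
$$w(H(z,\xi))-1=\eta\,\Phi(z_\sigma,\xi_{\sigma'}). \tag{6}$$

We need two lemmas about random selections. Put $\gamma=N^{-1/8}$. The first lemma is a version of the restriction argument of [6], which rests on Chang's lemma [7].

**Lemma 3.** *Let $k\le M$ and $\beta:\{0,1\}^{[k]\times[N]}\to[0,1]$. For $\sigma\in[N]^k$, put $\beta_\sigma(x)=\mathbb E(\beta(\xi)\mid\xi_\sigma=x)$, where $\xi$ is uniform. For all but an $N^{-d/2}$ fraction of the $\sigma$, there is a function $\beta'_\sigma:\{0,1\}^k\to[0,1]$ with the following properties. It depends on at most $d$ variables, it has mean $\mathbb E\beta$, and each of its Fourier coefficients is within $\gamma\mathbb E\beta+N^{-d}$ of that of $\beta_\sigma$.*

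*Proof.* If $\mathbb E\beta\le N^{-d}$, take the constant function. Otherwise, call a nonempty set $I\subseteq[k]\times[N]$ *large* if $|I|\le k$ and $|\hat\beta(I)|>\gamma\mathbb E\beta$. Choose a maximal family $I_1,\dots,I_j$ of large sets that is linearly independent over $\mathbb F_2$.

Let $Y$ be the sum of the corresponding characters, each multiplied by the sign of its coefficient. Under the uniform distribution, $Y$ is a sum of $j$ independent random signs. Under the density $\beta/\mathbb E\beta$, its mean is at least $j\gamma$. By Jensen's inequality,
$$e^{j\gamma^2}\le\mathbb E(\beta e^{\gamma Y})/\mathbb E\beta\le N^de^{j\gamma^2/2}.$$
So $j\le2d\gamma^{-2}\ln N$, and the union $U$ of $I_1,\dots,I_j$ has at most $kj\le\sqrt N$ elements. By maximality, $U$ contains every large set.

Let $J=\{i:(i,\sigma_i)\in U\}$. Then $\Pr(|J|\ge d)\le(|U|/N)^d\le N^{-d/2}$. If $|J|<d$, obtain $\beta'_\sigma$ by averaging $\beta_\sigma$ over the variables outside $J$. This removes only coefficients of sets that are not large. ∎

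For $o\in\{1,2\}^q$, let $C_o=\prod_k\{0,o_k\}$. For a function $\varphi$ on $\{0,1,2\}^q$, let $\varphi_o$ be its mean on $C_o$, and let $\bar\varphi$ be the average of the numbers $\varphi_o$.

Given $\sigma$, $\kappa$ and $y$, write $z\sim(\sigma,\kappa,y)$ if $z$ is uniform among the compatible vectors with $z_\sigma=y$.

**Lemma 4.** *Let $\beta:\{0,1,2\}^{[q]\times[N]}\to[0,1]$. Choose $\sigma$ and $\kappa$ uniformly, and put $\varphi(y)=\mathbb E_{z\sim(\sigma,\kappa,y)}\beta(z)$. With probability at least $1-2^qN^{-d/2}$,*
$$\max_y\varphi(y)\le2\cdot4^d\,\bar\varphi+6\cdot2^qN^{-d}.$$

*Proof.* Let $\kappa^o$ arise from $\kappa$ by writing $o$ into the selected positions. Restrict $\beta$ to the Boolean cube $\prod_{k,j}\{0,\kappa^o_{k,j}\}$. For this restriction, the function $\beta_\sigma$ of Lemma 3 is exactly $\varphi$ on $C_o$.

If $o$ is uniform, then $\kappa^o$ is uniform and independent of $\sigma$. Hence, with probability at least $1-2^qN^{-d/2}$, the conclusion of Lemma 3 holds for all $o$ simultaneously. Assume that it does.

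Put $\varphi^*=\max\varphi$ and $\delta=2^q(\gamma\varphi^*+N^{-d})$. On each $C_o$, the function $\varphi$ is then pointwise within $\delta$ of a nonnegative function of at most $d$ variables that has mean $\varphi_o$.

Let $y\in C_o$ attain $\varphi^*$, and let $J$ be the set of these at most $d$ variables for $C_o$. Let $y'$ agree with $y$ on $J$ and be $0$ elsewhere. Then $\varphi(y')\ge\varphi^*-2\delta$.

The point $y'$ lies in $C_{o'}$ for every $o'$ that agrees with $o$ on $J$. The approximating function on such a cube is at least $\varphi^*-3\delta$ at $y'$, and hence on at least a $2^{-d}$ fraction of the cube. So $\varphi_{o'}\ge2^{-d}(\varphi^*-3\delta)$. At least a $2^{-d}$ fraction of all $o'$ agree with $o$ on $J$, and therefore $\bar\varphi\ge4^{-d}(\varphi^*-3\delta)$. Since $3\cdot2^q\gamma\le1/2$, the lemma follows. ∎

### 4.4 Proof of Theorem 1

Suppose that (2) holds for $D_N$ with $R\le N^{d/2-5}$. We construct the numbers excluded by Lemma 2.

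Consider only the weights $w(\sigma,\sigma',\kappa)$ and the cuts $H(z,\xi)$. Divide (2) by $\eta$, discard the $\beta_i$ that vanish on all these cuts, and rescale the others so that $\max\beta_i=1$. The digraph has at most $2MN$ nodes and the weights are at most $1$. Hence every divided slack is at most $N^3$, and so $\alpha_i\le N^3$. By (6), for compatible $z$,
$$\Phi(z_\sigma,\xi_{\sigma'})=\sum_i\alpha_i(\sigma,\sigma',\kappa)\,\beta_i(z,\xi). \tag{7}$$

**The grid variables.** Apply Lemma 3 to each function $\beta_i(z,\cdot)$, with the selection $\sigma'$. Write the resulting function of at most $d$ variables as $\sum_\tau\beta_{i,\tau,\sigma'}(z)\,\tau(x)$, with coefficients in $[0,1]$. If $\sigma'$ is one of the exceptions, let all these coefficients be $0$.

Fix $\sigma$, $\kappa$ and a compatible $z$. Average (7) over the $\xi$ with $\xi_{\sigma'}=x$, replace each function by its approximation, and then average over $\sigma'$. Note that $\sum_i\alpha_i\,\mathbb E_\xi\beta_i(z,\xi)=\mathbb E_x\Phi(z_\sigma,x)\le M$. So the replacement changes each Fourier coefficient of $\Phi(z_\sigma,\cdot)$ by at most
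$$\gamma M+RN^3\big(N^{-d}+N^{-d/2}\big)\le\gamma M+2N^{-2}.$$
The function has degree at most $d$ both before and after the replacement. Thus its values change by at most $(M+1)^d(\gamma M+2N^{-2})\le1/M$.

Now define, with $\sigma,\sigma',\kappa$ uniform,
$$\lambda_\tau(y)=\mathbb E_{\sigma,\sigma',\kappa}\sum_i\alpha_i(\sigma,\sigma',\kappa)\;\mathbb E_{z\sim(\sigma,\kappa,y)}\,\beta_{i,\tau,\sigma'}(z)\ \ge 0.$$
Averaging the estimate above over $\sigma$, $\kappa$ and $z$ gives
$$\Big|\sum_\tau\lambda_\tau(y)\tau(x)-\Phi(y,x)\Big|\le\frac1M\qquad\text{for all }y,x. \tag{8}$$
So $\lambda^p_\tau=\lambda_\tau(y^p)$ satisfies (3).

**The selector variables.** Apply Lemma 4 to each function $\beta_{i,\tau,\sigma'}$. Using $\alpha_i\le N^3$ for the error terms and the exceptional selections, we get
$$\lambda_\tau(y)\le2\cdot4^d\,\bar\lambda_\tau+RN^3\cdot7\cdot2^qN^{-d/2}\le2\cdot4^d\,\bar\lambda_\tau+1/N .$$
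Let $\mu_\tau$ be the right-hand side. For regular $x$, (8) and Claim 2(a) give
$$\sum_\tau\mu_\tau\tau(x)\le2\cdot4^d\big(K+\ell\operatorname{star}(x)+1\big)+(2M+1)^d/N .$$
This implies (4), contradicting Lemma 2.

By Lemma 1 we conclude that $\operatorname{xc}(P(D_N,r,c))>N^{d/2-5}-1$.

Given a large $n$, take the largest $d$ with $M^{21d}\le n$, and let $N=\lfloor n/(2M)\rfloor$. Then $D_N$ has at most $n$ nodes, $N\ge M^{20d}$ and $N\ge\sqrt n$. Since $\log\log M^{21d}=O(d\log d)$, we have $d=\Omega(\log\log n/\log\log\log n)$. This proves Theorem 1. ∎

## 5 A quasi-polynomial formulation

Let $D$ and $\mathcal L$ be arbitrary again. Logarithms in this section have base $2$.

### 5.1 Tests and anchors

Order the children of each member of $\mathcal L$ by nonincreasing size. If $X$ meets $G\in\mathcal L$, let $\operatorname{rep}(X,G)$ be the node reached from $G$ by repeatedly moving to the first child that meets $X$. This choice has the following property.

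> $(\dagger)$ Let $G'\subseteq G$ be a maximal member that avoids $\operatorname{rep}(X,G)$. If $|G'|>|G|/2$, then $G'\cap X=\emptyset$.

Indeed, such a $G'$ precedes its sibling that contains $\operatorname{rep}(X,G)$.

A **test** on a triple $(F,Z_1,Z_2)$ is one of the following statements, where $x\in G\in\mathcal L$ and $i\in\{1,2\}$:

- $F=G$;
- $Z_i$ meets $G$;
- $Z_i$ meets $G$ and $\operatorname{rep}(Z_i,G)=x$.

There are $O(n^2)$ tests, and they do not depend on $w$. A function on triples has **order** $k$ if it is a nonnegative combination of products of at most $k$ indicators of tests or negated tests. By Lemma 1, Theorem 2 follows from the next lemma.

**Lemma 5.** *For every rational $w\in Q$, the function $f_F(Z_1)+f_F(Z_2)-1$ has order $O(\log n)$.*

Fix $w$. We use the anchors of [3], in the following form.

**Claim 6.** *Each $G\in\mathcal L$ has a node $a_G$ that lies in every nonempty $X\subseteq G$ with $f_G(X)<1/2$.*

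*Proof.* We use induction on $|G|$. Move the tail of each arc $uv$ of $D[G]$ to $a_{F(uv)}$, and let $\varrho$ be the resulting in-degree function. Then $\varrho\ge f_G$, so Theorem 3(b) applies and gives a node $a_G$.

Let $f_G(X)<1/2$. By (1) and induction, $X$ contains the anchor of every member properly contained in $G$ that it meets. Hence $\varrho(X)=f_G(X)<1/2$, and so $a_G\in X$. ∎

### 5.2 Slacks from flows

For $F\in\mathcal L$, define a network $\mathcal N(F)$ whose vertices are the members of $\mathcal L$ contained in $F$. It has two kinds of edges.

- Each arc $uv$ of $D[F]$ gives an **ordinary edge** from $\{v\}$ to $F(uv)$, of capacity $w(uv)$.
- Each non-singleton member $G$ has a **link** from $G$ to $\{a_G\}$, of infinite capacity.

For $X\subseteq F$, let $\hat X$ be the set of vertices that meet $X$. Then $f_F(X)$ is the capacity of the ordinary edges leaving $\hat X$.

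To **open** the network at a node $x$ means to delete the links of all members containing $x$, and to make these members sources. Suppose that we have opened it at one or more nodes. Then the following holds.

> $(\ddagger)$ Let $U$ contain all sources, and let no remaining link leave $U$. Then $X=\{v:\{v\}\in U\}$ is nonempty and $U\subseteq\hat X$. Hence $f_F(X)$ is at most the capacity of the ordinary edges leaving $U$.

A **block** is a maximal member that contains none of the opened nodes, provided that it is not a singleton. The **interior** of a block $G$ consists of the members properly contained in $G$. The only edge that enters the interior is the link of $G$.

We may add further edges that leave singletons and enter no interior. Let $\psi$ be a flow from the sources to some sinks, with no source or sink in any interior. For a block $G$, let $\varphi_G$ be the flow on its link, and let $\operatorname{out}_G(v)$ be the flow that leaves its interior at $\{v\}$. Put
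$$\Delta_G(X)=f_G(X\cap G)+\operatorname{out}_G(X\cap G)-\varphi_G\,\mathbf 1(X\cap G\ne\emptyset).$$

**Claim 7.** *If $\varphi_G\le1/2$, then $\Delta_G\ge0$.*

*Proof.* We may assume that $X\subseteq G$ is nonempty and $f_G(X)<1/2$. By (1) and Claim 6, $X$ contains the anchor of every member within $G$ that it meets. So the $\varphi_G$ units of flow enter the interior at a vertex of $\hat X$, and they cannot leave $\hat X$ along a link. They must leave the part of $\hat X$ in the interior either on ordinary edges inside $G$, or by leaving the interior. ∎

Call an edge **outer** if it is not a link and does not lie within the interior of a block. Suppose that $U=\hat X$ contains all sources and no sink. Let $\operatorname{cap}(U)$ be the capacity of the edges other than links that leave $U$, and let $|\psi|$ be the value of the flow. Then
$$\operatorname{cap}(U)-|\psi|=\sum_{e\text{ outer}}\Big((\operatorname{cap}(e)-\psi(e))\,\mathbf 1(e\text{ leaves }U)+\psi(e)\,\mathbf 1(e\text{ enters }U)\Big)+\sum_{G\text{ block}}\Delta_G(X). \tag{9}$$
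Indeed, $|\psi|$ is the net flow out of $U$. By flow conservation, the link and the interior edges of a block $G$ contribute $\varphi_G\mathbf 1(X\cap G\neq\emptyset)-\operatorname{out}_G(X\cap G)$ to this net flow. The remaining contribution comes from the outer edges.

**Lemma 6.** *Let $G\in\mathcal L$, $0\le\varphi\le1/2$ and $\operatorname{out}:G\to\mathbb R_+$. Suppose that $f_G(X)+\operatorname{out}(X)\ge\varphi$ for all nonempty $X\subseteq G$. Then, for $i=1,2$, the function*
$$f_G(Z_i\cap G)+\operatorname{out}(Z_i\cap G)-\varphi\,\mathbf 1(Z_i\cap G\ne\emptyset)$$
*has order $\log|G|+3$.*

*Proof.* We use induction on $|G|$. The function vanishes unless $Z_i$ meets $G$, so we split it according to the value $x=\operatorname{rep}(Z_i,G)$. This uses one test.

Open $\mathcal N(G)$ at $x$. Add a sink, and an edge of capacity $\operatorname{out}(v)$ from each $\{v\}$ to the sink. By $(\ddagger)$ and the max-flow min-cut theorem, there is an acyclic flow of value $\varphi$. No link carries more than $1/2$.

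Now apply (9). The outer terms have order $2$. By $(\dagger)$, blocks with more than $|G|/2$ nodes contribute $0$. By Claim 7 and induction, the terms of the other blocks have order $\log|G|+2$. ∎

### 5.3 Proof of Lemma 5

We construct a decision tree of tests, of depth $O(\log n)$. At each leaf, the slack will agree with a function of order $O(\log n)$. Multiplying these functions by the indicators of the leaves and adding them proves the lemma.

First branch on $F$, $\operatorname{rep}(Z_1,F)$ and $\operatorname{rep}(Z_2,F)$. Take two copies of $\mathcal N(F)$, and open the $i$th copy at $\operatorname{rep}(Z_i,F)$. Reverse all edges of the second copy, so that its sources become sinks. For each $v\in F$, add an edge of infinite capacity from $\{v\}$ in the first copy to $\{v\}$ in the second.

Let $U$ consist of $\hat Z_1$ in the first copy and the complement of $\hat Z_2$ in the second. Since $Z_1\cap Z_2=\emptyset$, none of the added edges leaves $U$. Thus $\operatorname{cap}(U)=f_F(Z_1)+f_F(Z_2)$. By symmetry, (9) holds in this network too, with $\Delta_G(Z_i)$ for a block $G$ of the $i$th copy.

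Conversely, take any cut of finite capacity that separates the sources from the sinks. Applying $(\ddagger)$ to both copies gives two disjoint nonempty subsets of $F$. Since $w\in Q$, we obtain:

> $(\S)$ Every cut separating the sources from the sinks has capacity at least $1$.

This remains true after further openings, and after adding sources or sinks. Let $\psi$ be an acyclic flow of value $1$.

A block of the $i$th copy is **dead** if the answers so far imply that $Z_i$ misses it. It is **heavy** if it is not dead and its link carries more than $1/2$. Dead blocks contribute $0$ to (9). So if there is no heavy block, then (9), Claim 7 and Lemma 6 finish this branch. Otherwise we perform the following round. Throughout, all sources lie in $U$, all sinks lie outside $U$, and no interior contains a source or a sink.

1. **Search.** List the heavy blocks $G_1,\dots,G_k$, regarded as vertices, in a topological order of the support of $\psi$. Membership of a block in $U$ is a test or a negated test. By binary search, find $j\in\{0,\dots,k\}$ with $G_j\in U$ and $G_{j+1}\notin U$. The condition on a nonexistent $G_0$ or $G_{k+1}$ is omitted.

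2. **Shorten the flow.** Make $G_j$ a source and $G_{j+1}$ a sink. Decompose $\psi$ into paths. Let each path start at $G_j$ if it visits $G_j$, and end at $G_{j+1}$ if it visits $G_{j+1}$. The paths through $G_j$ carry more than $1/2$, and they no longer use the links of $G_1,\dots,G_{j-1}$. The same holds for $G_{j+1}$ and the links of $G_{j+2},\dots,G_k$. So only $G_j$ and $G_{j+1}$ can still be heavy.

3. **Open.** For each $G\in\{G_j,G_{j+1}\}$, we now know whether the corresponding $Z_i$ meets $G$. If it does not, then $G$ is dead. If it does, branch on $\operatorname{rep}(Z_i,G)$ and open that copy at this node. This replaces $G$ by new, smaller blocks.

**Claim 8.** *After step 3, there is an acyclic flow of value $1$ in which only new blocks can be heavy.*

*Proof.* Give capacity $1/2$ to the link of every old block that is neither dead nor opened. Suppose that some cut $U'$ now has capacity less than $1$. By $(\S)$, one of these links leaves $U'$. Hence the ordinary edges leaving $U'$ have capacity less than $1/2$.

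Let $G$ be a block that has just been opened at $x$, say in the first copy; the other case is symmetric. Put $X=\{v\in G:\{v\}\in U'\}$. The remaining links inside $G$ have infinite capacity, so $(\ddagger)$ gives $x\in X$ and $f_G(X)<1/2$. By (1) and Claim 6, $X$ contains the anchor of every member within $G$ that contains $x$.

Thus none of the links deleted in step 3 leaves $U'$. It follows that $U'$ has capacity less than $1$ also in the network before step 3, with the same bounds of $1/2$. But the flow of step 2 is feasible in that network and has value $1$, a contradiction. ∎

We continue with the flow of Claim 8. By $(\dagger)$, a new block that is not dead has at most half the size of the block it came from. So there are at most $\log n+1$ rounds.

It remains to count the tests used in step 1. Let $\Sigma=\sum_j|G_j|$, and give outcome $j$ the weight $\Sigma_j=|G_j|+|G_{j+1}|$, where nonexistent blocks have size $0$. These weights sum to $2\Sigma$. By the theorem of Gilbert and Moore [11], there is a binary search tree that reaches outcome $j$ within $\log(2\Sigma/\Sigma_j)+2$ tests.

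The heavy blocks of the next round have total size at most $\Sigma_j$. So the logarithms telescope over the rounds, and the total number of tests is $O(\log n)$. This proves Lemma 5, and with it Theorem 2. ∎

## 6 Further notes

Bernáth and Pap observed that the polyhedron has facets with large coefficients. The obstruction in Theorem 1 does not depend on this. After division by $\omega$, all the inequalities used in Section 4 have nonnegative integer coefficients of size at most $n$. The laminar family is also very simple: apart from $V$ and the singletons, it consists of disjoint triples.

The exponent of the worst-case extension complexity lies between $\Omega(\log\log n/\log\log\log n)$ and $O(\log n)$, and we do not know its exact order. Theorem 2 bounds only the size of a formulation; we have not given an algorithm that constructs one. Finally, Lemma 2 relies on nonnegative combinations of terms, so it does not apply to semidefinite formulations. Whether the problem has a compact semidefinite formulation remains open.
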